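\documentclass[a4paper,12pt]{article}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Stable partitions for proportional generalized claims problems: an asymptotically optimal algorithm for all resource monotonic and consistent rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each coalition with at least $\theta$ of $n$ agents receives a fixed fraction of its members' claims and divides it by a rule; smaller coalitions receive nothing. Gallo and Klaus construct stable partitions for two rules, constrained equal awards and constrained equal losses. We give one algorithm that does so for every resource monotonic and consistent rule. It evaluates the rule for about $\frac{n^2}{2\theta}\big(1+\frac12+\dots+\frac1{\theta-1}\big)$ coalitions. We prove that this cannot be substantially improved. Among deterministic algorithms that work for all these rules, its worst-case number of evaluations is exactly optimal if $n\le2\theta$, and optimal up to a factor $1+O(n^{-1/2})$ for all $\theta\ge2$.\smallskip

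\noindent\textbf{Keywords:} claims problems, coalition formation, stable partitions, query complexity.\smallskip

\noindent\textbf{JEL codes:} C63, C71, C78, D63.
\end{abstract}

\section{Introduction}

When funding is awarded only to groups, an applicant's choice of partners depends on what they bring to the group and on what they take from it. The division rule used within groups therefore determines which groups form. A partition of the applicants is \emph{stable} if no set of them can all gain by forming a new group.

\citet{GI} study this question when agents have claims and each coalition has an endowment that falls short of its members' claims. They show that stable partitions exist if the rule is continuous, resource monotonic, and consistent. \citet{AGIM} show that continuity can be dropped.

\citet{GK} introduce \emph{$\theta$-minimal proportional generalized claims problems}, in which endowments are proportional to claims but only coalitions of size at least $\theta$ are funded. They prove that some stable partition consists of coalitions of size $\theta$ and a remainder. Their main results (Theorems~3 to~5) are algorithms that find such a partition under the constrained equal awards rule (CEA) and the constrained equal losses rule (CEL). They emphasize that these algorithms need the payoffs of few coalitions. Their proofs use the formulas of the two rules. For a general rule, the existence proofs call for a comparison of all $\binom n\theta$ coalitions of size $\theta$. We ask whether few coalitions suffice for \emph{every} resource monotonic and consistent rule and, if so, how few.

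We propose the \emph{demand algorithm}. Each agent demands the highest payoff she has seen so far, and the next coalition to be evaluated is the one whose endowment most exceeds its members' demands. The algorithm finds a stable partition for every resource monotonic and consistent rule, symmetric or not (Theorem~\ref{t:main}). Let
\begin{equation}\label{e:L}
K:=\Big\lceil\frac n\theta\Big\rceil-1,\qquad
L:=\sum_{k=1}^{K}\Big(1+\sum_{r=1}^{\theta-1}\Big\lceil\frac{n-k\theta}{r}\Big\rceil\Big).
\end{equation}
The algorithm evaluates at most $L+\min\{n,K(K+1)/2\}$ coalitions. Conversely, every deterministic algorithm that works for all these rules has to evaluate at least $L$ coalitions in the worst case, and at least $L+1$ if $n\le2\theta$ (Theorem~\ref{t:lower}). For instance, with $n=14$ and $\theta=7$ there are $3432$ coalitions of size $\theta$, and the optimal worst-case number of evaluations is exactly $22$.

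As in the CEA algorithm of \citet{GK}, an evaluation returns payoffs together with the rule's parameter $\lambda$. Payoffs alone suffice at the cost of a constant factor (Theorem~\ref{t:payoffs}). We also show that the sorting patterns found for CEL and CEA follow from convexity and concavity of payoffs in claims. This settles, for example, the case of the Talmud rule (Proposition~\ref{p:sort}).

Several ingredients come from earlier work. Building a stable partition by removing one best coalition after another goes back to \citet{FS} and \citet{BKS}. The link between consistency and aligned preferences is due to \citet{P} and \citet{GI}. The reduction to coalitions of size $\theta$ is Proposition~2 of \citet{GK}.

Finding one best coalition amounts to choosing $\theta$ of $n$ nonincreasing functions so that their sum vanishes as late as possible. For known linear functions, \citet{EH} solve this problem in linear time. Our iteration is in the spirit of the method of \citet{D}, whose running time on linear combinatorial problems is analyzed by \citet{R} and \citet{DKNV}. In our setting the functions are nonlinear and unknown, and an evaluation reveals nothing about agents outside the coalition, so a different analysis is needed. The lower bounds build on the usual adversary argument for finding a maximum and on the averaging principle of \citet{Yao}.

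Section~\ref{s:model} presents the model and Section~\ref{s:prelim} contains preliminary results. Section~\ref{s:alg} introduces the algorithm and Section~\ref{s:lower} establishes its optimality. Section~\ref{s:concl} concludes. The three theorems are proved in the Appendix.

\section{The Model}\label{s:model}

\subsection{An example}\label{s:ex}

Five agents have claims $c=(8,16,40,56,72)$. A coalition with at least three members receives a quarter of its total claim and divides it by the Talmud rule \citep{AM}. At these endowments, member $j$ receives $\min\{c_j/2,\lambda\}$, where $\lambda$ exhausts the endowment.

Call the difference between $c_j/4$ and the highest payoff that $j$ has seen her \emph{margin}. Initially, the margins are $(2,4,10,14,18)$. We repeatedly evaluate the three agents with the largest margins.

\begin{center}
\begin{tabular}{c||c|c|c|c}
Coalition & Endowment & Payoffs & $\lambda$ & Margins afterwards\\\hline\hline
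$\{3,4,5\}$ & $42$ & $(14,14,14)$ & $14$ & $(2,4,-4,0,4)$\\
$\{1,2,5\}$ & $24$ & $(4,8,12)$ & $12$ & $(-2,-4,-4,0,4)$\\
$\{1,4,5\}$ & $34$ & $(4,15,15)$ & $15$ & $(-2,-4,-4,-1,3)$
\end{tabular}
\end{center}

Now no three margins have a positive sum. As we will see, this implies that the evaluated coalition with the highest $\lambda$ is best for all its members, and that $\{\{1,4,5\},\{2,3\}\}$ is stable.

\subsection{Claims problems and rules}

A \textbf{coalition} is a nonempty finite set of agents. For a vector $x$ and a coalition $S$, we write $x_S:=(x_j)_{j\in S}$ and $x^S:=\sum_{j\in S}x_j$. A \textbf{claims problem} for $S$ is a pair $(c_S,E)$ with positive claims and $0\le E\le c^S$. A \textbf{rule} $F$ assigns to each claims problem a vector $x=F(c_S,E)$ with $0\le x\le c_S$ and $x^S=E$.\medskip

\noindent\textbf{Resource monotonicity.} Each $F_j(c_S,E)$ is nondecreasing in $E$. The property is \textbf{strict} if each is strictly increasing.\medskip

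\noindent\textbf{Consistency.} If $x=F(c_S,E)$ and $\emptyset\ne T\subseteq S$, then $F(c_T,x^T)=x_T$.\medskip

A \textbf{symmetric parametric rule} \citep{Y} is given by a function $f(v,\lambda)$ that is continuous and nondecreasing in $\lambda\in[0,\Lambda]$, with $f(v,0)=0$ and $f(v,\Lambda)=v$. Agent $j$ receives $f(c_j,\lambda)$, where $\lambda$ exhausts the endowment. Such rules satisfy both properties. Up to a change of parameter, \textbf{CEA} is given by $\min\{v,\lambda\}$ and \textbf{CEL} by $\max\{0,v-\lambda\}$.

\subsection{The induced coalition formation problem}

Fix a set $N$ of $n$ agents, claims $c\in\mathbb R^N_{++}$, a rate $\alpha\in(0,1)$, and an integer $\theta$ with $2\le\theta<n$.\footnote{If $\theta=1$, the partition into singletons is stable. If $\theta=n$, the partition $\{N\}$ is stable.} The endowment of $S\subseteq N$ is $E_S:=\alpha c^S$ if $|S|\ge\theta$, and $E_S:=0$ otherwise. The payoff of $j\in S$ is $p_j(S):=F_j(c_S,E_S)$. We call a coalition of size $\theta$ a \textbf{team}.

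For a partition $\pi$ of $N$, let $\pi(j)$ be the coalition containing $j$. A coalition $T$ \textbf{blocks} $\pi$ if $p_j(T)>p_j(\pi(j))$ for all $j\in T$. A partition is \textbf{stable} if no coalition blocks it.

With $K$ as in (\ref{e:L}), let $d_k:=n-k\theta$ for $k=1,\dots,K$. Thus $d_k\ge1$ and $d_K\le\theta$.

\subsection{Levels and evaluations}

A \textbf{scale} for $F$ and $c$ is a list $(f_j)_{j\in N}$ of continuous nondecreasing functions on an interval $[0,\Lambda]$, with $f_j(0)=0$ and $f_j(\Lambda)=c_j$, such that
\begin{equation}\label{e:scale}
F\big(c_S,f^S(\lambda)\big)=f_S(\lambda)\qquad\text{for all coalitions $S\subseteq N$ and all }\lambda.
\end{equation}
For a symmetric parametric rule, $f_j=f(c_j,\cdot)$ is a scale. The \textbf{net contribution} of agent $j$ at $\lambda$ is
\[
g_j(\lambda):=\alpha c_j-f_j(\lambda).
\]
It is nonincreasing in $\lambda$. A \textbf{level} of $S$ is a number $\lambda$ with $g^S(\lambda)=0$. By continuity, every coalition has one.

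An \textbf{evaluation} of a coalition $S$, of any size, returns $F(c_S,\alpha c^S)$ and some level $\lambda_S$ of $S$. This is the information used by the $\theta$-CEA algorithm of \citet{GK}, which also applies proportional endowments to coalitions smaller than $\theta$.

\section{Preliminary results}\label{s:prelim}

In this section and the next, $F$ is resource monotonic and consistent.

\begin{lemma}\label{l:scale}
A scale exists. For every scale, every $\lambda$, and every $T$ with $|T|\ge\theta$:
\begin{itemize}[nosep]
\item[\emph{(i)}] if $g^T(\lambda)\le0$, then $p_j(T)\le f_j(\lambda)$ for all $j\in T$;
\item[\emph{(ii)}] if $g^T(\lambda)\ge0$, then $p_j(T)\ge f_j(\lambda)$ for all $j\in T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f_j(\lambda):=F_j(c,\lambda)$ for $\lambda\in[0,c^N]$. These functions are nondecreasing and add up to $\lambda$, so they are continuous. Consistency gives (\ref{e:scale}). Since $g^T(\lambda)=E_T-f^T(\lambda)$, parts (i) and (ii) follow from (\ref{e:scale}) and resource monotonicity.
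\end{proof}

A team $S\subseteq M$ is a \textbf{best team in $M$} if $p_j(T)\le p_j(S)$ for every team $T\subseteq M$ and every $j\in S\cap T$. The next lemma restates arguments of \citet{BKS} and \citet{GK}.

\begin{lemma}\label{l:peel}
Let $N_1:=N$. For $k=1,\dots,K$, let $S_k$ be a best team in $N_k$ and let $N_{k+1}:=N_k\setminus S_k$. Then $\{S_1,\dots,S_K,N_{K+1}\}$ is stable.
\end{lemma}

\begin{proof}
Suppose that $T$ blocks. Its payoffs are positive, so $|T|\ge\theta$. Let $T'$ consist of $\theta$ members of $T$ with the largest $g_j(\lambda_T)$. Then $g^{T'}(\lambda_T)\ge0$. By Lemma~\ref{l:scale}, the members of $T'$ receive at least as much in $T'$ as in $T$, so $T'$ blocks too.

Since $|N_{K+1}|\le\theta$ and $T'\ne N_{K+1}$, the team $T'$ meets some $S_k$. For the smallest such $k$ we have $T'\subseteq N_k$. This contradicts that $S_k$ is a best team in $N_k$.
\end{proof}

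\section{Stability under resource monotonic and consistent rules}\label{s:alg}

\subsection{The demand algorithm}

We first describe how one team is selected. The procedure may be given a set $A$ of \emph{anchors}, who are included in every team it evaluates.\medskip

\noindent\textbf{Team algorithm}\smallskip

\noindent\textbf{Input:} $M\subseteq N$ with $|M|>\theta$, and $A\subseteq M$ with $|A|\le1$.\smallskip

\noindent\textbf{Step 0.} Set the \textbf{demand} of each $j\in M$ to $x_j:=0$. At any time, her \textbf{margin} is $u_j:=\alpha c_j-x_j$.\smallskip

\noindent\textbf{Step $t$ ($t\ge1$).} Let $S$ consist of $A$ and $\theta-|A|$ agents of $M\setminus A$ with the largest margins, with ties broken arbitrarily. If $u^S\le0$, stop. Otherwise, evaluate $S$, set $x_j:=\max\{x_j,p_j(S)\}$ for each $j\in S$, and go to Step $t+1$.\smallskip

\noindent\textbf{Output:} An evaluated team with the highest level.\medskip

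\noindent\textbf{Demand algorithm}\smallskip

\noindent\textbf{Input:} $N$, $c$, $\alpha$, and $\theta$. There is a \emph{plain} and an \emph{anchored} version.\smallskip

\noindent\textbf{Step 0.} Let $N_1:=N$. In the anchored version, evaluate all singletons.\smallskip

\noindent\textbf{Step $k$ ($k=1,\dots,K$).} In the plain version, let $A:=\emptyset$. In the anchored version, let $A$ consist of one agent $a\in N_k$ with the highest level $\lambda_{\{a\}}$. Let $S_k$ be the output of the team algorithm for $N_k$ and $A$, and let $N_{k+1}:=N_k\setminus S_k$.\smallskip

\noindent\textbf{Output:} The partition $\{S_1,\dots,S_K,N_{K+1}\}$.

\begin{theorem}\label{t:main}
For every resource monotonic and consistent rule, both versions of the demand algorithm produce a stable partition. The plain version makes at most $L+K(K+1)/2$ evaluations, and the anchored version makes at most $L+n$.
\end{theorem}

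The proof is in Appendix~\ref{a:main}. For stability, the point is that when the team algorithm stops, no team can afford more than its members' demands, and no demand exceeds the agent's payoff at the highest level seen. For the count, we use the largest margins just before the last evaluation as thresholds. Every earlier evaluation pushes, for some $r$, at least $r$ agents below the $r$-th lowest threshold. This can happen at most $\lceil d_k/r\rceil$ times.

Between evaluations, the algorithm only updates and sorts at most $n$ numbers, so the rest of its work is polynomial as well.

\subsection{Using payoffs only}

For a rule that is not given in parametric form, levels may not be observable. The plain version uses them only to choose among evaluated teams, and further payoff comparisons can replace this choice.

\begin{theorem}\label{t:payoffs}
For every resource monotonic and consistent rule, a stable partition with $K$ teams and one coalition of size at most $\theta$ can be found from the payoffs of at most $6L$ teams, without observing any level.
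\end{theorem}

The algorithm and the proof are in Appendix~\ref{a:payoffs}.

\subsection{Who are the coalition partners?}

For general rules, the order of the claims says nothing about who joins whom (see the remark after Lemma~\ref{l:unique}). A curvature condition restores a pattern.

\begin{proposition}\label{p:sort}
Let $F$ be a symmetric parametric rule given by $f$, and let $M\subseteq N$ with $|M|>\theta$.
\begin{itemize}[nosep]
\item[\emph{(i)}] If $f(\cdot,\lambda)$ is convex at every level $\lambda$ of a team, then $\theta$ agents with the lowest claims form a best team in $M$.
\item[\emph{(ii)}] If $f(\cdot,\lambda)$ is concave at every such level, then for some $q\in\{0,\dots,\theta-1\}$, $q$ agents with the lowest and $\theta-q$ agents with the highest claims form a best team in $M$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:correct} in Appendix~\ref{a:main}, some team in $M$ has a level $\bar\lambda$ with $g^T(\bar\lambda)\le0$ for all teams $T\subseteq M$. Hence any $\theta$ agents of $M$ with the largest $g_j(\bar\lambda)$ form a team of level $\bar\lambda$, which is a best team by Lemma~\ref{l:scale}. Write $g_j(\bar\lambda)=\gamma(c_j)$, where $\gamma(v):=\alpha v-f(v,\bar\lambda)$. Note that $\gamma(v)\to0$ as $v\to0$.

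(i) The function $\gamma$ is concave, so $\gamma(v)/v$ is nonincreasing. Thus the agents with $\gamma(c_j)>0$ have the lowest claims, and there are fewer than $\theta$ of them. Among the other agents, $\gamma$ is nonincreasing in the claim. So $\theta$ agents with the lowest claims have the largest values.

(ii) The function $\gamma$ is convex, so $\gamma(v)/v$ is nondecreasing. The largest value in $M$ is nonnegative and is therefore attained at a highest claim. By convexity, each further largest value is attained at a lowest or a highest remaining claim.
\end{proof}

With Lemma~\ref{l:peel}, part (i) extends the CEL theorem of \citet[Theorem~5]{GK} to all rules that are convex in claims. Part (ii) extends the shape of their CEA coalitions to all concave rules. The Talmud rule pays $\min\{v/2,\lambda\}$ if $\alpha<\frac12$ and $\max\{v/2,v-\lambda\}$ if $\alpha>\frac12$. It therefore sorts agents as in (ii) in the first case and as in (i) in the second.

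\section{How many evaluations are needed?}\label{s:lower}

A \textbf{general algorithm} is a deterministic procedure that knows $N$, $c$, $\alpha$, and $\theta$, learns about the rule only through adaptively chosen evaluations, and returns a stable partition for every resource monotonic and consistent rule and every scale. It may evaluate coalitions of any size and return a stable partition of any shape. A \textbf{randomized general algorithm} is a probability distribution over general algorithms. Let
\[
H:=\sum_{r=1}^{\theta-1}\frac1r,\qquad D:=\sum_{k=1}^Kd_k .
\]

\begin{theorem}\label{t:lower}
Let the claims be pairwise distinct. There is a finite family of continuous, strictly resource monotonic, symmetric parametric rules with the following properties.
\begin{itemize}[nosep]
\item[\emph{(i)}] Every general algorithm makes at least $L$ evaluations for some rule in the family, and at least $L+1$ if $n\le2\theta$.
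\item[\emph{(ii)}] Every randomized general algorithm makes at least $HD/2$ evaluations in expectation for some rule in the family.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{a:lower}. Under the rules constructed there, the members of a stable team have to be discovered one after another, and each depends on those found before. When $r$ seats are still open, an evaluation tries out only $r$ agents for the next seat.

Let $Q(n,\theta)$ be the smallest number of evaluations that suffices for a general algorithm, for all claims, rates, rules, and scales.

\begin{corollary}\label{c:Q}
For all $2\le\theta<n$,
\[
L\le Q(n,\theta)\le L+\min\{n,K(K+1)/2\}.
\]
If $n\le2\theta$, then $Q(n,\theta)=1+\sum_{r=1}^{\theta}\lceil(n-\theta)/r\rceil$. Moreover, uniformly in $\theta$,
\[
Q(n,\theta)=\big(1+O(n^{-1/2})\big)L\qquad\text{and}\qquad Q(n,\theta)=H\Big(\frac{n^2}{2\theta}+O(n)\Big).
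\]
\end{corollary}

\begin{proof}
The first two statements follow from Theorems~\ref{t:main} and~\ref{t:lower}, since $K=1$ if $n\le2\theta$. We have $HD\le L\le HD+n$ and $\frac{n^2}{2\theta}-n\le D\le\frac{n^2}{2\theta}$. This gives the last formula. It also gives $n/L=O(n^{-1/2})$ for $\theta\le\sqrt n$. For $\theta>\sqrt n$, use $K(K+1)/2=\sum_k\lceil d_k/\theta\rceil\le L/(\theta-1)$.
\end{proof}

In particular, as $n/\theta\to\infty$, randomization can save at most a factor $2+o(1)$.

\section{Conclusion}\label{s:concl}

The two properties that guarantee the existence of a stable partition also guarantee that one can be found from few coalitional payoffs. The demand algorithm does so with an asymptotically optimal number of evaluations. The proofs of Theorems~\ref{t:main} and~\ref{t:payoffs} use only that endowments are additive, so both theorems hold when $\alpha c_j$ is replaced by any individual amount $e_j\in(0,c_j)$.

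We have not determined the exact value of $Q(n,\theta)$ for $n>2\theta$, where our bounds differ by at most $n$. The best constants for randomized algorithms and for algorithms that observe payoffs only also remain open. Finally, the lower bounds concern algorithms that learn the rule through evaluations at proportional endowments. An algorithm tailored to a known rule can do better, as the CEL algorithm of \citet{GK} shows.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{t:main}}\label{a:main}

In the team algorithm, margins never increase, and $u^S\le0$ once $S$ has been evaluated. Hence no team is evaluated twice and the algorithm stops. Initial margins are positive, so at least one team is evaluated.

\begin{lemma}\label{l:correct}
Let $A$ be empty or consist of an agent $a\in M$ with the highest level $\lambda_{\{a\}}$. Let $\bar S$ be the output of the team algorithm and $\bar\lambda:=\lambda_{\bar S}$. Then $g^T(\bar\lambda)\le0$ for every team $T\subseteq M$, and $\bar S$ is a best team in $M$.
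\end{lemma}

\begin{proof}
Each final demand $x_j$ is zero or equals $f_j(\lambda)$ for some $\lambda\le\bar\lambda$. Hence $g_j(\bar\lambda)\le u_j$. By the stopping condition, $g^T(\bar\lambda)\le u^T\le0$ for every team $T$ with $A\subseteq T\subseteq M$.

It remains to consider $A=\{a\}$ and $a\notin T$. Suppose that $g^T(\bar\lambda)>0$. Then $g_i(\bar\lambda)>0$ for some $i\in T$, so $\bar\lambda<\lambda_{\{i\}}\le\lambda_{\{a\}}$ and therefore $g_a(\bar\lambda)\ge0$. Remove from $T$ a member with the smallest $g_j(\bar\lambda)$. As $\theta\ge2$, the remaining members still have a positive sum. Adding $a$ gives a team that contains $a$ and has a positive sum, a contradiction.

By Lemma~\ref{l:scale}, $p_j(T)\le f_j(\bar\lambda)=p_j(\bar S)$ for every team $T\subseteq M$ and every $j\in\bar S\cap T$.
\end{proof}

\begin{lemma}\label{l:count}
If $|M|=\theta+d$, the team algorithm makes at most $1+\sum_{r=1}^{\theta-|A|}\lceil d/r\rceil$ evaluations.
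\end{lemma}

\begin{proof}
Let $s:=\theta-|A|$ and $P:=M\setminus A$, so that $|P|=s+d$. Let $w$ be the vector of margins just before the last evaluation, and let $z_1\le\dots\le z_s$ be its $s$ largest entries on $P$. Because the last evaluation takes place,
\begin{equation}\label{e:pos}
w^A+z_1+\dots+z_s>0.
\end{equation}
Say that an evaluation has \emph{type $r$} if at least $r$ agents of $P$ have margin at least $z_r$ before it and below $z_r$ after it.\smallskip

\noindent\emph{Part 1. Every evaluation except the last has a type in $\{1,\dots,s\}$.}

Let $S$ be the evaluated team, and let $u$ and $\hat u$ be the margins before and after. Then $u\ge\hat u\ge w$. Let $m$ be the smallest $u_j$ with $j\in S\setminus A$. This is the $s$-th largest entry of $u$ on $P$, so $m\ge z_1$. Let $q$ be the largest index with $z_q\le m$, and let $U:=\{j\in P:w_j>m\}$.

The entries of $w$ on $U$ are exactly $z_{q+1},\dots,z_s$. Moreover, $U\subseteq S$, because $u_j>m$ for $j\in U$. Thus $R:=S\setminus(A\cup U)$ has $q$ members. From $\hat u^S\le0$ and (\ref{e:pos}) we get
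\[
\hat u^R\le-\hat u^{A\cup U}\le-w^{A\cup U}<z_1+\dots+z_q.
\]
Hence, for some $r\le q$, the $r$-th smallest entry of $\hat u$ on $R$ is below $z_r$. The $r$ agents with the smallest entries had margins at least $m\ge z_r$ before the evaluation. So the evaluation has type $r$.\smallskip

\noindent\emph{Part 2. At most $\lceil d/r\rceil$ evaluations before the last have type $r$.}

An agent's margin falls below $z_r$ at most once. At least $s-r+1$ agents of $P$ have $w_j\ge z_r$, and their margins do not fall below $z_r$ before the last evaluation. This leaves at most $d+r-1$ agents, and hence at most $\lfloor(d+r-1)/r\rfloor=\lceil d/r\rceil$ evaluations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Stability follows from Lemmas~\ref{l:peel} and~\ref{l:correct}. Since $|N_k|=\theta+d_k$, Lemma~\ref{l:count} shows that the anchored version evaluates at most $L$ teams, in addition to the $n$ singletons. For the plain version, the bound is $L+\sum_k\lceil d_k/\theta\rceil$, and $\lceil d_k/\theta\rceil=K+1-k$.
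\end{proof}

\section{Proof of Theorem~\ref{t:payoffs}}\label{a:payoffs}

Let $|M|=\theta+d$ and run the team algorithm with $A=\emptyset$ until it stops. This requires no levels. From now on, $x$ and $u$ denote the final demands and margins and are no longer updated. We find a best team in $M$ with at most $4d$ further evaluations.

Call an evaluated team $S$ a \emph{candidate} if $p_j(S)=x_j$ for all $j\in S$. The best team $\bar S$ of Lemma~\ref{l:correct} is a candidate. Each evaluation raises some demand, so each candidate contains an agent who belongs to no candidate evaluated earlier. Hence there are at most $d+1$ candidates.

A candidate has $u^S=0$, so it consists of $\theta$ agents with the largest margins. Therefore all candidates have the same smallest margin $m$ and the same second smallest margin $\mu\ge m$, and all contain $B:=\{j\in M:u_j>m\}$. Let $b_S<\Lambda$ be the largest level of a candidate $S$. Then $g_j(b_S)=u_j$ for $j\in S$.

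For $h\in M\setminus S$, we \emph{test} $S$ with $h$ as follows. Take two members of $S$ with the smallest margins, and evaluate the two teams obtained by replacing one of them with $h$. The candidate \emph{fails} if some member of $S$ receives more than her demand in one of these teams.

\begin{lemma}\label{l:test}
Let $S$ be a candidate.
\begin{itemize}[nosep]
\item[\emph{(i)}] If a team $T\subseteq M$ gives some $j\in S\cap T$ more than $x_j$, then $g_h(b_S)>\mu$ for some $h\in T\setminus S$.
\item[\emph{(ii)}] $S$ fails the test with $h$ if and only if $g_h(b_S)>\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $B\subseteq\bar S$ and $\bar S$ is a best team, $j\notin B$. So $u_j=m$, and all other members of $S$ have margins at least $\mu$. By Lemma~\ref{l:scale}(i), $g^T(b_S)>0=g^S(b_S)$. The sets $T\setminus S$ and $S\setminus T$ have equal size, and $j\notin S\setminus T$. The claim follows.

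(ii) The ``only if'' part follows from (i). If $g_h(b_S)>\mu$, both tested teams have a positive total net contribution at $b_S$, so their levels exceed $b_S$. Since $b_S$ is the largest level of $S$, some $j\in S$ has $f_j(\lambda)>x_j$ for all $\lambda>b_S$. This agent belongs to at least one of the two teams.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:payoffs}]
Start with any candidate $S^0$ and process the $d$ agents of $M\setminus S^0$ in turn. To process $h$, as long as the current candidate does not contain $h$ and fails the test with $h$, discard it and take a candidate that has not been discarded. Since $\bar S$ never fails, this is always possible.

We claim that, after each agent has been processed, the current candidate $S$ satisfies $g_h(b_S)\le\mu$ for all $h\in S^0\setminus B$ and all processed $h$. This holds initially. Suppose that processing $h$ leads from $S$ to $S'$. Then $g_h(b_{S'})\le\mu$, either by Lemma~\ref{l:test}(ii) or because $h\in S'\setminus B$. If $S'\ne S$, then $g_h(b_S)>\mu$, so $b_{S'}>b_S$ and the earlier inequalities persist. This proves the claim.

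The final candidate $S$ thus has $g_h(b_S)\le\mu$ for all $h\in M\setminus S$. By Lemma~\ref{l:test}(i), it is a best team in $M$. At most $d$ tests are passed and at most $d$ are failed, which takes at most $4d$ evaluations.

Apply this procedure to $N_1,\dots,N_K$. By Lemma~\ref{l:peel}, the resulting partition is stable. By Lemma~\ref{l:count}, the number of evaluations is at most $L+\sum_k\lceil d_k/\theta\rceil+4D\le6L$.
\end{proof}

\section{Proof of Theorem~\ref{t:lower}}\label{a:lower}

\subsection*{The family of rules}

Name the agents $1,\dots,n$ in any order, unrelated to their claims. A \emph{context} is a sequence $C=(a_1,\dots,a_i)$ of distinct agents with $1\le i\le\theta-1$. A \emph{score system} $\sigma$ specifies, for each context $C$, an injective map $\sigma_C:N\setminus C\to\{0,\dots,n+1\}$. We construct one rule for each naming and each score system.

The \emph{sequence} of a set $X$ with $|X|\ge\theta$ is $(a_1,\dots,a_\theta)$, defined as follows. First, $a_1:=\max X$. Then $a_{i+1}$ is the remaining member of $X$ with the highest score in the context $(a_1,\dots,a_i)$. Denote this score by $s_{i+1}$, and let $s_1:=0$. Let $G(X):=\{a_1,\dots,a_\theta\}$; this team has the same sequence as $X$. A team \emph{visits} $C$ if its sequence begins with $C$.

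For each coalition $S$, let $\lambda_S$ be the integer whose digits in base $n+2$, from the most significant on, are
\[
\max S,\quad n-|S|,\quad s_2,\ \dots,\ s_\theta.
\]
If $S$ is not a team, the last $\theta-1$ digits are set to zero. Thus $0<\lambda_S<\Lambda:=(n+2)^{\theta+1}$. Comparing digits shows that $G(X)$ has a strictly larger number than every other subset of $X$ of size at least $\theta$.

For $j\in S$ and $a:=\max S$, define
\[
y_j(S):=(2n)^a\Big(\frac1{|S|}-\mathbf 1[j=a]\Big)+w_j(S).
\]
Here $w_j(S):=0$ if $S$ is not a team. If $S$ is a team and $j=a_t$, then
\[
w_j(S):=\sum_{h<t}s_h\varepsilon^h-(\theta-t)s_t\varepsilon^t+\eta\lambda_S\big(1-\theta\cdot\mathbf 1[t=\theta]\big).
\]
In words, agent $a$ fills a pot that is shared equally. In a team, each $a_h$ also pays $s_h\varepsilon^h$ to every later member, and $a_\theta$ pays $\eta\lambda_S$ to every other member. These are transfers, so $\sum_{j\in S}y_j(S)=0$.

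\begin{lemma}\label{l:mono}
There are $\varepsilon,\eta>0$, independent of $\sigma$, such that for all $S,T$ and $j\in S\cap T$: if $\lambda_S<\lambda_T$, then $y_j(S)<y_j(T)$; and if $\lambda_S=\lambda_T$, then $y_j(S)=y_j(T)$.
\end{lemma}

\begin{proof}
If $\lambda_S=\lambda_T$, then either $S$ and $T$ are the same team, or they are not teams and have the same maximum and size. In both cases $y_j(S)=y_j(T)$.

Let $\lambda_S<\lambda_T$. There are finitely many choices of $\sigma,S,T,j$. It therefore suffices to check each for all small $\varepsilon$ and, given $\varepsilon$, all small $\eta$. Let $a:=\max S$.\smallskip

\noindent\emph{Case 1: $a<\max T$.} Then $j\ne\max T$. The first term of $y_j(T)$ is at least $2(2n)^a$, and that of $y_j(S)$ is at most $(2n)^a$. The terms $w_j$ tend to zero with $\varepsilon$ and $\eta$.\smallskip

\noindent\emph{Case 2: $a=\max T$ and $|S|>|T|$.} Again the first term is strictly larger for $T$.\smallskip

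\noindent\emph{Case 3: $a=\max T$ and $|S|=|T|$.} Then both coalitions are teams and the first terms agree. Let $i\ge2$ be the first position at which their scores differ, so that $s_i(S)<s_i(T)$. Scores are injective, so the two sequences share $a_1,\dots,a_{i-1}$. The $i$-th agent of $T$ is not in $S$, since she would otherwise be chosen there. Hence the position $t$ of $j$ in $T$ differs from $i$.

If $t<i$, then $j$ has the same position $t<\theta$ in $S$, and $w_j(T)-w_j(S)=\eta(\lambda_T-\lambda_S)>0$.

If $t>i$, then $j$ has position at least $i$ in $S$. The coefficients of $\varepsilon^h$ in $w_j(S)$ and $w_j(T)$ agree for $h<i$. The coefficient of $\varepsilon^i$ equals $s_i(T)$ in $w_j(T)$ and is at most $s_i(S)$ in $w_j(S)$. So $w_j(T)>w_j(S)$.
\end{proof}

Choose $\delta>0$, independent of $\sigma$, so that $0<\alpha c_j+\delta y_j(S)<c_j$ always holds. Let $f_j$ be the piecewise linear function through $(0,0)$, $(\Lambda,c_j)$, and the points
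\[
\big(\lambda_S,\ \alpha c_j+\delta y_j(S)\big),\qquad S\ni j.
\]
By Lemma~\ref{l:mono}, $f_j$ is well defined and strictly increasing.

Set $\varphi(c_j,\lambda):=f_j(\lambda)/c_j$. Extend $\varphi$ in its first argument, linearly between consecutive claims and as a constant beyond the extreme claims. Then $f(v,\lambda):=v\varphi(v,\lambda)$ is jointly continuous and strictly increasing in $\lambda$. It defines a continuous, strictly resource monotonic, symmetric parametric rule $F^\sigma$ with scale $(f_j)_{j\in N}$.

Since the $y_j(S)$ add up to zero, $\lambda_S$ is the unique level of $S$. An evaluation of $S$ returns $\lambda_S$ and the payoffs $\alpha c_j+\delta y_j(S)$. \emph{This answer depends on $\sigma$ only if $S$ is a team, and then only through its sequence and its scores $s_2,\dots,s_\theta$.}

Let $N_1:=N$, $S_k:=G(N_k)$, and $N_{k+1}:=N_k\setminus S_k$ for $k=1,\dots,K$.

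\begin{lemma}\label{l:unique}
Under $F^\sigma$, every stable partition contains $S_1,\dots,S_K$.
\end{lemma}

\begin{proof}
Each member of $S_k$ strictly prefers it to every other subset of $N_k$ that contains her. Indeed, such a subset has a lower level or no endowment. So $S_k$ blocks every partition that contains $S_1,\dots,S_{k-1}$ but not $S_k$.
\end{proof}

We remark that any $K$ disjoint teams arise in this way. It suffices to give the highest names to the first team, the next highest to the second, and so on, and to let $\sigma_C(j)=j$.

\subsection*{What an algorithm has to see}

Let $C^k_i$ be the context formed by the first $i$ agents of the sequence of $S_k$, where $1\le i\le\theta-1$. Note that $|N_k\setminus C^k_i|=d_k+r$, where $r:=\theta-i$.

\begin{lemma}\label{l:see}
Run a general algorithm on $F^\sigma$, where all scores lie in $\{1,\dots,n\}$. For all $k$ and $i$, each agent of $N_k\setminus C^k_i$ belongs to an evaluated team that visits $C^k_i$.
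\end{lemma}

\begin{proof}
Let $C:=C^k_i$ and suppose that this fails for agent $j$. Note that $N_k\setminus S_k\ne\emptyset$. Change $\sigma$ as follows.
\begin{itemize}[nosep]
\item If $j\notin S_k$, set $\sigma_C(j):=n+1$.
\item If $j\in S_k$ and $i\le\theta-2$, set $\sigma_C(j):=n+1$ and $\sigma_{(C,j)}(j'):=n+1$ for some $j'\in N_k\setminus S_k$.
\item If $j\in S_k$ and $i=\theta-1$, set $\sigma_C(j):=0$.
\end{itemize}
No evaluated team that visits $C$ contains $j$, and so none visits $(C,j)$. All answers are therefore unchanged, and the algorithm returns the same partition.

The changed contexts begin with $\max N_k$, whereas $S_1,\dots,S_{k-1}$ are determined by contexts that begin with larger agents. So $N_k$ is unchanged. In each case, the new team $G(N_k)$ contains $\max N_k$ and an agent outside $S_k$. By Lemma~\ref{l:unique}, the returned partition contains two different teams that share the agent $\max N_k$. This is a contradiction.
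\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}(i)]
We construct $\sigma$ while the algorithm runs. When a team $S$ is evaluated, we build its sequence step by step. In the current context $C$, the members of $S\setminus C$ who have no score there yet receive the smallest unused positive scores. The sequence then continues with the member of $S\setminus C$ who has the highest score. When the algorithm stops, we fill in all missing scores with unused values from $\{1,\dots,n\}$. All answers agree with the resulting rule $F^\sigma$.

Fix $k$ and $i$, and let $r:=\theta-i$. Call an evaluation \emph{new at $C^k_i$} if it assigns at least one score in this context. It then assigns at most $r$ scores there. By Lemma~\ref{l:see}, at least $d_k+r$ scores are assigned there during the run. So at least $\lceil d_k/r\rceil+1$ evaluations are new at $C^k_i$.

New scores exceed all earlier ones. Hence the sequence of a new evaluation continues with an agent whom that very evaluation has scored, and different new evaluations continue with different agents. For $i\le\theta-2$, it follows that at least $\lceil d_k/r\rceil$ evaluations visit $C^k_i$ but not $C^k_{i+1}$. For $i=\theta-1$, at least $d_k+1$ evaluations visit $C^k_i$.

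These sets of evaluations are disjoint for different $i$. They are also disjoint for different $k$, since the agents $\max N_k$ differ. Their sizes add up to at least $L$.

If $n\le2\theta$, then $K=1$, and all evaluations counted above are of teams containing agent $n$. The first evaluated coalition does not depend on the rule. Since $\theta<n$, we can name the agents so that it is not a team containing agent $n$. This gives one more evaluation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}(ii)]
Draw the maps $\sigma_C$ independently and uniformly among the injections into $\{1,\dots,n\}$. By averaging, it suffices to show that every deterministic general algorithm makes at least $HD/2$ evaluations in expectation.

Fix $k$ and $i$, and let $r:=\theta-i$ and $d:=d_k$. For a set $X$ and a context $C$, the event that $N_k=X$ and $C^k_i=C$ does not depend on $\sigma_C$. Condition on all other maps, chosen so that this event holds, and on the values of $\sigma_C$ outside $X$.

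List the $d+r$ agents of $X\setminus C$ in the order in which they first appear in an evaluated team that visits $C$, breaking ties by name. By Lemma~\ref{l:see}, all of them appear. The algorithm's choices depend on their scores in $C$ only through the agents already listed. Hence the scores along the list are in uniformly random order. The position $J$ of the agent with the highest score is therefore uniform on $\{1,\dots,d+r\}$. This agent is the $(i+1)$-th member of the sequence of $S_k$.

At least $\lceil J/r\rceil-1$ evaluations visit $C$ before she is listed, and none of them contains her. As in part (i), these sets of evaluations are disjoint for different pairs $(k,i)$. Write $d=qr+b$ with $0\le b<r$. Then
\[
\mathbb E\big[\lceil J/r\rceil-1\big]=\sum_{t=0}^{q}\frac{d-tr}{d+r}=\frac{(d+r-b)(d+b)}{2r(d+r)}\ge\frac d{2r}.
\]
Summing over $k$ and $r$ gives $HD/2$.
\end{proof}

\begin{thebibliography}{99}

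\bibitem[Alcalde-Unzu et~al.(2024)]{AGIM} Alcalde-Unzu, J., O. Gallo, E. Inarra, and J.~D. Moreno-Ternero (2024). Solidarity to achieve stability. \emph{European Journal of Operational Research}. arXiv:2302.07618.

\bibitem[Aumann and Maschler(1985)]{AM} Aumann, R.~J. and M. Maschler (1985). Game theoretic analysis of a bankruptcy problem from the Talmud. \emph{Journal of Economic Theory} 36, 195--213.

\bibitem[Banerjee et~al.(2001)]{BKS} Banerjee, S., H. Konishi, and T. S\"onmez (2001). Core in a simple coalition formation game. \emph{Social Choice and Welfare} 18, 135--153.

\bibitem[Dadush et~al.(2020)]{DKNV} Dadush, D., Z.~K. Koh, B. Natura, and L.~A. V\'egh (2020). An accelerated Newton--Dinkelbach method and its application to two variables per inequality systems. arXiv:2004.08634.

\bibitem[Dinkelbach(1967)]{D} Dinkelbach, W. (1967). On nonlinear fractional programming. \emph{Management Science} 13, 492--498.

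\bibitem[Eppstein and Hirschberg(1997)]{EH} Eppstein, D. and D.~S. Hirschberg (1997). Choosing subsets with maximum weighted average. \emph{Journal of Algorithms} 24, 177--193.

\bibitem[Farrell and Scotchmer(1988)]{FS} Farrell, J. and S. Scotchmer (1988). Partnerships. \emph{Quarterly Journal of Economics} 103, 279--297.

\bibitem[Gallo and Inarra(2018)]{GI} Gallo, O. and E. Inarra (2018). Rationing rules and stable coalition structures. \emph{Theoretical Economics} 13, 933--950.

\bibitem[Gallo and Klaus(2024)]{GK} Gallo, O. and B. Klaus (2024). Stable partitions for proportional generalized claims problems. \emph{Games and Economic Behavior} 147, 485--516. Results are numbered as in arXiv:2311.03950.

\bibitem[Pycia(2012)]{P} Pycia, M. (2012). Stability and preference alignment in matching and coalition formation. \emph{Econometrica} 80, 323--362.

\bibitem[Radzik(1992)]{R} Radzik, T. (1992). Newton's method for fractional combinatorial optimization. \emph{Proceedings of the 33rd Symposium on Foundations of Computer Science}, 659--669.

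\bibitem[Yao(1977)]{Yao} Yao, A.~C. (1977). Probabilistic computations: toward a unified measure of complexity. \emph{Proceedings of the 18th Symposium on Foundations of Computer Science}, 222--227.

\bibitem[Young(1987)]{Y} Young, H.~P. (1987). On dividing an amount according to individual claims or liabilities. \emph{Mathematics of Operations Research} 12, 398--414.

\end{thebibliography}

\end{document}
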